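\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\sU}{\mathsf{U}}
\newcommand{\sPU}{\mathsf{PU}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sSL}{\mathsf{SL}}
\newcommand{\sPSL}{\mathsf{PSL}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title[The Horn problem for $\sU(n,1)$]{The multiplicative Horn problem for $\sU(n,1)$ and Higgs bundles}
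\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which tuples of semisimple conjugacy classes of $\sU(n,1)$ contain matrices with product the identity, for every $n$ and any number of classes. The answer is an explicit finite system of linear inequalities, obtained from the quantum Horn inequalities for $\sU(n)$ and $\sU(n-1)$. If one of the classes is loxodromic, the answer does not depend on the translation lengths. We also solve the problem for elliptic isometries of real hyperbolic space of any dimension. The proofs use parabolic Higgs bundles. Stability of a $\sU(n,1)$ Higgs bundle is one condition on each half of the Higgs field, and we show that the two conditions can be met simultaneously whenever they can be met separately.
\end{abstract}
\maketitle

\section{Introduction}

Higgs bundles turn questions about surface group representations in a real Lie group into questions about holomorphic bundles with sections. For closed surfaces, Hitchin used this to describe the components of the $\sPSL(2,\R)$-character variety with nonzero Euler class \cite{Hit}, and Collier found and described analogous components for $\sSO(n,n+1)$ \cite{Col}. In both cases it is easy to see which components occur: a certain line bundle needs a nonzero section.

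For a punctured sphere with prescribed conjugacy classes at the punctures, even the existence of one representation is a difficult question. It is known as the \emph{multiplicative Horn problem}: given conjugacy classes $C_1,\dots,C_s$ in a Lie group, are there $A_j\in C_j$ with $A_1\cdots A_s=\mathrm{Id}$? For $\sU(n)$ it was solved by Agnihotri--Woodward \cite{AW} and Belkale \cite{Bel} in terms of quantum Schubert calculus, and Teleman--Woodward treated the other compact groups \cite{TW}.

Much less is known for noncompact real groups. For $\sPU(2,1)$, Paupert studied three elliptic classes \cite{Pau}, and Falbel--Wentworth showed that three or more loxodromic classes always admit a solution \cite{FW}. Marc-Zwecker proved that for three elliptic classes in $\sPU(n,1)$ the solution set is a finite union of convex polytopes, and found these polytopes for $n=2$ \cite{MZ}. Parabolic $\sU(p,q)$ Higgs bundles are studied in \cite{GLM,TT}, and an additive problem for holomorphic orbits is solved in \cite{Par}. In this paper we solve the problem for all semisimple classes of $\sU(n,1)$.

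\subsection{The inequalities}
Fix $s\geq3$. A \emph{list of rank $r$} is a tuple $\Theta=(\Theta^1,\dots,\Theta^s)$, where each $\Theta^j$ is a multiset of $r$ elements of $\R/\Z$, called angles. Let $|\Theta|\in\R/\Z$ be the sum of all the angles. A \emph{type} is a pair $(\Theta,\delta)$ with $\delta\in\R$ and $\delta\equiv|\Theta|$ mod $\Z$.

The angles of a type can be lifted to real numbers satisfying
\begin{equation}\label{EQ lifts}
a^j_1\geq\cdots\geq a^j_r\geq a^j_1-1\qquad\text{and}\qquad\sum_{i,j}a^j_i=\delta,
\end{equation}
since the shift $(a_1,\dots,a_r)\mapsto(a_r+1,a_1,\dots,a_{r-1})$ raises the sum by one. For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,r\}$, let $\sigma_I$ be the class of the Schubert variety
\[\{A\in\Gr(k,\C^r)\ |\ \dim(A\cap F_{i_m})\geq m\text{ for all }m\},\]
where $F_\bullet$ is a complete flag. Let $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ be the coefficient of $q^d$ times the point class in the small quantum product $\sigma_{I_1}*\cdots*\sigma_{I_s}$. Define the \emph{Horn function}
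\begin{equation}\label{EQ Horn function}
h(\Theta,\delta)=\max\ \frac1k\Big(\sum_{j=1}^s\sum_{i\in I_j}a^j_i-d\Big),
\end{equation}
where the maximum is over the finitely many $1\leq k\leq r$, $d\geq0$ and $k$-element sets $I_j$ with $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d\neq0$. It does not depend on the lifts (Proposition \ref{Prop Horn}). In this notation, the theorem of \cite{AW,Bel} says that unitary matrices with eigenvalues $e^{2\pi i\Theta^j}$ and product $\mathrm{Id}$ exist if and only if $|\Theta|=0$ and $h(\Theta,0)\leq0$.

\subsection{The group $\sU(n,1)$}
After multiplication by a scalar, a semisimple element of $\sU(n,1)$ is conjugate to
\begin{equation}\label{EQ normal form}
\diag(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n},1)\cdot
\begin{pmatrix}\mathrm{Id}_{n-1}&&\\&\cosh t&\sinh t\\&\sinh t&\cosh t\end{pmatrix},
\end{equation}
where the last basis vector is negative, and either $t=0$ (the \emph{elliptic} case), or $t>0$ and $\theta_n=0$ (the \emph{loxodromic} case). Let $C_1,\dots,C_s$ be classes of this form, with list of angles $\Theta$ of rank $n$ and translation parameters $t_1,\dots,t_s$. Collecting the scalars, the equation to solve is
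\begin{equation}\label{EQ problem}
A_1\cdots A_s=e^{2\pi i\kappa}\,\mathrm{Id},\qquad A_j\in C_j,
\end{equation}
for a given $\kappa\in\R/\Z$. Taking determinants gives $(n+1)\kappa=|\Theta|$, which we assume. For the problem in $\sPU(n,1)$, all such $\kappa$ are allowed.

If $C_j$ is elliptic, let $w_j$ be its largest angle, the angles being represented in $[0,1)$. If $C_j$ is loxodromic, let $w_j=1$; this represents the angle $\theta_n=0$. Let $\Theta^\flat$ be the list of rank $n-1$ obtained by deleting one copy of $w_j$ from each $\Theta^j$, and set
\begin{equation}\label{EQ flat}
\delta^\flat=\delta+2-\sum_{j=1}^sw_j,\qquad h^\flat(\Theta,\delta)=h(\Theta^\flat,\delta^\flat).
\end{equation}
When $n=1$, we set $h^\flat=-\infty$ if $\delta^\flat\leq0$ and $h^\flat=+\infty$ otherwise. The same definitions apply to the list $-\Theta$, with the same parameters $t_j$.

\begin{Theorem}\label{THM1}
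Let $n\geq1$ and $s\geq3$, and let $C_1,\dots,C_s$ be conjugacy classes of $\sU(n,1)$ of the form \eqref{EQ normal form}, none of which is the identity. For $c\in\R$ write $\delta=(n+1)c$.
\begin{enumerate}
\item If all the classes are elliptic, then \eqref{EQ problem} has a solution if and only if there is $c\equiv\kappa$ mod $\Z$ such that
\[\min\{h(\Theta,\delta),\,h^\flat(\Theta,\delta)\}\leq c\quad\text{and}\quad\min\{h(-\Theta,-\delta),\,h^\flat(-\Theta,-\delta)\}\leq-c.\]
\item If some class is loxodromic, then \eqref{EQ problem} has a solution if and only if there is $c\equiv\kappa$ mod $\Z$ such that
\[h^\flat(\Theta,\delta)\leq c\quad\text{and}\quad h^\flat(-\Theta,-\delta)\leq-c.\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The terms with $k=r$ in \eqref{EQ Horn function} force $|c|\leq(s-2)/2$, so only finitely many $c$ have to be tested. Up to normalization, $c$ is the Toledo invariant and this bound is the Milnor--Wood inequality. All of our arguments keep $c$ fixed.
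\end{Remark}

Consider elliptic classes with angles $1>\theta^j_1\geq\dots\geq\theta^j_n>0$, and write $\delta=\sum\theta^j_i-m$. For a fixed integer $m$, the four functions in Theorem \ref{THM1} are convex and piecewise linear in the angles, and $c$ is affine. Also, the sizes of the $t_j$ appear nowhere in the statement. This gives the following.

\begin{Corollary}
For elliptic classes with nonzero angles, the solution set in $\sPU(n,1)$ is a union of at most four explicit convex polyhedra for each $m$, one of which is a Horn polytope of $\sU(n)$. In general, solvability of \eqref{EQ problem} is unaffected by changing the positive numbers $t_j$, independently of each other.
\end{Corollary}

As an application we find the exact range of the Falbel--Wentworth phenomenon.

\begin{Corollary}\label{COR loxodromic}
Every triple of loxodromic conjugacy classes of $\sPU(n,1)$ contains elements with product the identity if and only if $n\leq3$.
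\end{Corollary}

\subsection{The group $\sSO_0(m,1)$}
For real hyperbolic space, the relevant Higgs bundles have the shape $M\to\Oo\to M^*$. This is the shape found in \cite{Hit} and generalized in \cite{Col}, except that $M$ may now have any rank.

\begin{Theorem}\label{THM2}
Let $R_1,\dots,R_s\in\sSO(m)$ have eigenvalues $e^{2\pi i\Theta^j}$. There are $A_j\in\sSO_0(m,1)$, conjugate to $R_j$ in $\sO(m,1)$, with $A_1\cdots A_s=\mathrm{Id}$ if and only if $\Theta=\Psi\sqcup\Theta_0\sqcup(-\Psi)$ for lists $\Psi$ and $\Theta_0$ of ranks $r$ and $m-2r$ such that
\begin{itemize}
\item there are matrices in $\sSO(m-2r)$ with eigenvalues $e^{2\pi i\Theta_0^j}$ and product $\mathrm{Id}$, and
\item either $r=0$, or $h(-\Psi,-\delta)\leq0$ and $h^\flat(\Psi,\delta)\le0$ for some type $(\Psi,\delta)$.
\end{itemize}
\end{Theorem}

The first condition is the compact problem solved in \cite{TW}.

\begin{Remark}
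The method is specific to real rank one. It does not solve the problem for $\sU(p,q)$ with $p,q\geq2$, where the two halves of the Higgs field interact in the stability condition. We also do not treat parabolic isometries.
\end{Remark}

\noindent\textbf{Organization of Paper:} Section \ref{section Background} recalls parabolic Higgs bundles. In Section \ref{section Horn} we interpret $h$ and $h^\flat$ as slopes and prove that the inequalities are necessary. Sections \ref{section Elliptic} and \ref{section Loxodromic} prove that they are sufficient, in the elliptic and loxodromic cases respectively. Theorem \ref{THM2} is proven in Section \ref{section Real}, and Section \ref{section Examples} treats low dimensions.

\section{Parabolic Higgs bundles and punctured sphere groups}\label{section Background}

\subsection{Parabolic bundles}
Let $X=\PP^1$, with canonical bundle $K=\Oo(-2)$, and let $D=p_1+\dots+p_s$ be a divisor of distinct marked points. We use the conventions of \cite{Sim,MY}.

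A \emph{parabolic bundle} $V$ is a decreasing, left-continuous family of vector bundles $V_a$, $a\in\R$, which agree on $X\setminus D$ and satisfy $V_{a+1}=V_a(-D)$. Its \emph{weights} at $p_j$ are the jumps of the family near $p_j$, counted with multiplicity. Modulo $\Z$ they form a list $\Theta$. The \emph{degree} is the degree of $V_0$ plus the sum of the weights in $[0,1)$; equivalently,
\begin{equation}\label{EQ degree}
\deg V=\int_0^1\deg V_a\,da+s\rk V.
\end{equation}
The \emph{type} of $V$ is $(\Theta,\deg V)$, and its \emph{slope} is $\deg V/\rk V$. After choosing a half-open interval of length one for the weights at each $p_j$, a parabolic bundle is a vector bundle with weighted flags in the fibers over $D$.

Subbundles, quotients and duals carry the induced parabolic structures, and $\cHom(V,W)$ is the vector bundle of local morphisms preserving the filtrations. If $V\to W$ is a morphism which is generically an isomorphism, then $\deg V\leq\deg W$.

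Let $\mu_{\max}(V)$ be the largest slope of a nonzero subbundle and $\mu_{\min}(V)$ the smallest slope of a nonzero quotient. For $V=0$ these are $-\infty$ and $+\infty$. For a given $c\in\R$, we write $V^{>}\subset V^{\geq}$ for the steps of the Harder--Narasimhan filtration made of the factors of slope $>c$ and $\geq c$. The subbundle $V^>$ is the smallest one at which $\deg F-c\rk F$ attains its maximum.

We use the following standard facts \cite{MS,MY}. The stack of parabolic bundles of a fixed type is smooth and irreducible. In a family, $\mu_{\max}$ is upper semicontinuous and takes values in a discrete set. Over an irreducible base, the Harder--Narasimhan filtration of the generic fiber specializes to that of the general closed fiber.

\subsection{$\sU(n,1)$ Higgs bundles}
Call $p_j$ elliptic or loxodromic according to the class $C_j$. For a parabolic bundle $V$, let $V^\bullet$ be the underlying vector bundle for the interval $[0,1)$ at elliptic points and $(0,1]$ at loxodromic points.

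A \emph{cosection} of $V$ is a homomorphism $\gamma:V^\bullet\to K$. Equivalently, it is a parabolic morphism $V\to K(D)$, where $K(D)$ has weights zero, whose graded residue vanishes at the elliptic points. Cosections restrict to subbundles. If $\beta$ is a cosection of $V^*$, then the contraction $\gamma\beta$ is a quadratic differential with at most simple poles at elliptic points and at most double poles at loxodromic points.

\begin{Definition}
A \emph{triple} $(V,\beta,\gamma)$ consists of a parabolic bundle $V$ and cosections $\gamma$ of $V$ and $\beta$ of $V^*$, such that $\gamma\beta$ has leading term $-(t_j/4\pi)^2\,dz^2/z^2$ at each loxodromic point. Define $c$ by $\deg V=(\rk V+1)c$. The triple is \emph{semistable} if
\begin{equation}\label{EQ stability}
\mu_{\max}(\ker\gamma)\leq c\qquad\text{and}\qquad\mu_{\max}(\ker\beta)\leq-c,
\end{equation}
and \emph{stable} if both inequalities are strict. It is \emph{polystable} if it is the direct sum of a stable triple and a polystable parabolic bundle of slope $c$ with zero cosections.
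\end{Definition}

A triple defines a Higgs bundle $V\oplus\Oo$ of slope $c$, with off-diagonal Higgs field given by $\beta$ and $\gamma$. An invariant subbundle compatible with the splitting either lies in $\ker\gamma$, or contains $\Oo$ and has quotient dual to a subbundle of $\ker\beta$. Thus \eqref{EQ stability} is the usual stability condition.

The next theorem is the nonabelian Hodge correspondence for punctured curves. It is due to Simpson \cite{Sim}, and for real groups to Biquard, Garc\'ia-Prada and Mundet i Riera \cite{BGM}.

\begin{Theorem}\label{THM NAH}
\begin{enumerate}
\item Equation \eqref{EQ problem} has a solution if and only if, for some $c\equiv\kappa$ mod $\Z$, there is a polystable triple with $V$ of type $(\Theta,(n+1)c)$.
\item The equation of Theorem \ref{THM2} has a solution if and only if there is a polystable triple with $V$ of type $(\Theta,0)$, such that $V$ has an orthogonal structure $V\cong V^*$ identifying $\beta$ with $\gamma$. It has a solution in $\sSO(m)$ if and only if there is such a triple with $\gamma=0$.
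\end{enumerate}
\end{Theorem}

Let us explain the normalization. Semisimple classes are closed, so if there is a solution then there is a reductive one. Multiplying $A_1$ by $e^{-2\pi i\kappa}$ gives a representation of $\pi_1(X\setminus D)$. It corresponds to a polystable Higgs bundle $V'\oplus L$ of degree zero, where the line bundle $L$ has weight $-\kappa$ at $p_1$ and weight zero elsewhere. Tensoring with $L^{-1}$ gives the triple, with $c=-\deg L$.

In Simpson's dictionary, the graded residue vanishes for elliptic monodromy and has nonzero eigenvalues $\pm it_j/4\pi$ for loxodromic monodromy. We let the weight $a$ correspond to the eigenvalue $e^{2\pi ia}$. The opposite convention differs by complex conjugation of the matrices, which does not affect solvability.

\begin{Lemma}\label{Lemma polystable}
If there is a semistable triple of a given type, then there is a polystable triple of that type.
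\end{Lemma}
\begin{proof}
Suppose $F\subset\ker\gamma$ is a nonzero subbundle of slope $c$. Then $F$ is semistable, and $V/F$ with the induced cosections is a semistable triple with the same $c$ and the same $\gamma\beta$. Replace $V$ by the sum of $V/F$ and the Jordan--H\"older factors of $F$. Do the same for $\ker\beta\subset V^*$, and induct on the rank.
\end{proof}

\section{The Horn functions as slopes}\label{section Horn}

The following is essentially the argument of \cite{AW,Bel}.

\begin{Proposition}\label{Prop Horn}
$h(\Theta,\delta)$ is the minimum of $\mu_{\max}(V)$ over all parabolic bundles of type $(\Theta,\delta)$. The minimum is attained on a dense open set.
\end{Proposition}
\begin{proof}
Choose lifts \eqref{EQ lifts}. A vector bundle of degree zero with complete flags $F^j_\bullet$ over the points $p_j$ defines a parabolic bundle of type $(\Theta,\delta)$, by giving $F^j_i/F^j_{i-1}$ the weight $a^j_i$. Every parabolic bundle of this type arises in this way. By semicontinuity and irreducibility, the minimum is attained on a dense open set, and in particular for the trivial bundle with very general flags.

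A subbundle of the trivial bundle with rank $k$ and ordinary degree $-d$ is a degree $d$ map $f:X\to\Gr(k,\C^r)$. If $f(p_j)$ lies in the Schubert cell indexed by $I_j$, then its parabolic degree is $\sum_j\sum_{i\in I_j}a^j_i-d$. By Kleiman transversality, the space of such maps is empty or has the expected dimension. When the expected dimension is zero, the number of such maps is $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ \cite{Ber}.

Thus every term of \eqref{EQ Horn function} is the slope of a subbundle. Conversely, the maximal destabilizing subbundle is the only subbundle with its data $(k,d,I_j)$. So the expected dimension for these data is zero and the corresponding number is one.
\end{proof}

Let $N_\Theta$ be the parabolic line bundle with $N_\Theta^\bullet=K$ and weights $w_j$. It has degree $\sum w_j-2$ and a tautological cosection.

\begin{Proposition}\label{Prop flat}
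$h^\flat(\Theta,\delta)$ is the minimum of $\mu_{\max}(\ker\gamma)$ over all $V$ of type $(\Theta,\delta)$ and all nonzero cosections $\gamma$. Here the minimum of the empty set is $+\infty$.
\end{Proposition}
\begin{proof}
In rank one, a nonzero cosection exists if and only if $\deg V^\bullet\leq-2$, that is, $\delta^\flat\leq0$. Assume the rank is at least two. If $H$ has type $(\Theta^\flat,\delta^\flat)$, then $H\oplus N_\Theta$ has type $(\Theta,\delta)$ and a cosection with kernel $H$. So the minimum is at most $h^\flat$.

Conversely, let $\gamma\neq0$ and $H=\ker\gamma$. The line bundle $V^\bullet/H^\bullet$ maps nontrivially to $K$, so $\deg H^\bullet\geq\deg V^\bullet+2$. The weights of $H$ at $p_j$ are those of $V$ with one deleted. Listed in decreasing order, they are termwise at least the weights obtained by deleting the largest one, $w_j$. Refine the flags of $H$, lower its weights to those of $\Theta^\flat$, and pass to a subsheaf at unmarked points. This produces $H'$ of type $(\Theta^\flat,\delta^\flat)$ and a morphism $H'\to H$ which is generically an isomorphism. Hence $h^\flat(\Theta,\delta)\leq\mu_{\max}(H')\leq\mu_{\max}(H)$.
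\end{proof}

\begin{Corollary}\label{COR necessary}
The inequalities of Theorem \ref{THM1} are necessary.
\end{Corollary}
\begin{proof}
Take a polystable triple from Theorem \ref{THM NAH}. If $\gamma=0$, then $h(\Theta,\delta)\leq c$ by Proposition \ref{Prop Horn}. If $\gamma\neq0$, then $h^\flat(\Theta,\delta)\leq c$ by Proposition \ref{Prop flat}. The same applies to $(V^*,\beta)$. If some class is loxodromic, then $\gamma\beta\neq0$, so both cosections are nonzero.
\end{proof}

\section{Elliptic classes}\label{section Elliptic}

In this section all marked points are elliptic, so a triple is a bundle with two unrelated cosections. The inequalities of Theorem \ref{THM1} provide one bundle with a suitable $\gamma$, and another bundle with a suitable $\beta$. Having a cosection can force a bundle to be special, so we cannot simply intersect two open sets. The key lemma says that, nevertheless, the part of slope greater than $c$ can be arranged to have the generic type. The use of the normal space $H^1(\cHom(F,V/F))$ of a Harder--Narasimhan stratum goes back to Atiyah--Bott \cite{AB}.

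\begin{Lemma}\label{Lemma key}
Let $c\in\R$. Suppose some parabolic bundle of type $(\Theta,\delta)$ has a cosection, possibly zero, whose kernel has $\mu_{\max}\leq c$. Then there is a parabolic bundle $F$, possibly zero, with a cosection $\gamma$ such that
\begin{enumerate}
\item $\mu_{\min}(F)>c$ and $\mu_{\max}(\ker\gamma)\leq c$,
\item for all $W$ in a dense open set of bundles of type $(\Theta,\delta)$, the subbundle $W^>$ has the same type as $F$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathcal S$ be the set of pairs $(V,\gamma)$ of type $(\Theta,\delta)$ with $\mu_{\max}(\ker\gamma)\leq c$. Put
\[\varepsilon(V)=\deg V^>-c\rk V^>.\]
Its values lie in a closed discrete subset of $[0,\infty)$. Choose $(V,\gamma)\in\mathcal S$ with $\varepsilon(V)$ minimal and, subject to this, with $\rk V^>$ maximal. Set $F=V^>$. Then $F$ and $\gamma|_F$ satisfy (1).

We claim that
\begin{equation}\label{EQ vanishing}
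H^1(\cHom(F,V/F))=0.
\end{equation}
We may assume $F\neq0$. Then $\gamma|_F\neq0$, because $F$ has slope greater than $c$. So there is an affine open set $U\subset X\setminus D$ over which $\gamma|_F$ is surjective and $V=F\oplus C$ with $C\subset\ker\gamma$. Fix $x\in U$. With respect to the affine cover $\{U,X\setminus\{x\}\}$, a class in \eqref{EQ vanishing} is represented by a homomorphism $\xi:F\to C$ over $U\setminus\{x\}$. Extend $\xi$ by zero on $C$, so that $\xi^2=0$ and $\gamma\xi=0$.

Regluing $V$ by $1+u\xi$ gives an algebraic family $(V^u,\gamma^u)$, $u\in\C$, which is constant over each set of the cover. The kernels of $\gamma^u$ form a family of parabolic bundles of constant type. Hence $(V^u,\gamma^u)\in\mathcal S$ for general $u$.

Let $F^\eta$ be the part of slope $>c$ of the generic fiber of this family. For each $a$, extend $F^\eta_a$ to a saturated subsheaf $\mathcal F_a$ of the family of bundles $V^u_a$, over the local ring at $u=0$. Its restriction to $u=0$ is a subsheaf of $V_a$ with the same rank and degree as $F^\eta_a$. The saturations of these restrictions form a parabolic subbundle $F'\subset V$. By \eqref{EQ degree}, $\deg F'\geq\deg F^\eta$, with equality only if every $\mathcal F_a$ is a subbundle. For general $u$ we get
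\[\varepsilon(V)\geq\deg F'-c\rk F'\geq\deg F^\eta-c\rk F^\eta=\varepsilon(V^u)\geq\varepsilon(V).\]
So equality holds throughout. In particular $F'$ is a maximizer, and therefore contains $F$. The choice of $V$ gives $\rk F'=\rk(V^u)^>\leq\rk F$, so $F'=F$.

Thus $F$ extends to a family of parabolic subbundles. On each set of the cover, the derivative of this family at $u=0$ is a section of $\cHom(F,V/F)$. The two sections differ by $\pm\xi$. Hence the class of $\xi$ is zero, which proves \eqref{EQ vanishing}.

Finally, consider the smooth stack of pairs $F_1\subset W$ with the same types as $F\subset V$. Let $\cEnd(V,F)$ be the sheaf of parabolic endomorphisms preserving $F$. The differential at $F\subset V$ of the map which forgets $F_1$ is
\[H^1(\cEnd(V,F))\longrightarrow H^1(\cEnd(V)),\]
and it is surjective by \eqref{EQ vanishing}. So the forgetful map is open near this point. The conditions $\mu_{\min}(F_1)>c$ and $\mu_{\max}(W/F_1)\leq c$ are open, and together they say $F_1=W^>$. Since the stack of bundles is irreducible, (2) follows.
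\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1} (1)]
Assume the inequalities hold. By Propositions \ref{Prop Horn} and \ref{Prop flat}, Lemma \ref{Lemma key} applies to $(\Theta,\delta)$ and $c$, giving a pair $(V_+,\gamma)$. It also applies to $(-\Theta,-\delta)$ and $-c$, giving a pair which we write as $(V_-^*,\beta)$.

Choose $W$ of type $(\Theta,\delta)$ such that $W$ and $W^*$ lie in the two dense open sets. Then $W^>$ has the type of $V_+$, and $W/W^\geq$ has the type of $V_-$. The bundle $E=W^\geq/W^>$ is zero or semistable of slope $c$. Therefore
\[V=V_+\oplus E\oplus V_-\]
has type $(\Theta,\delta)$. Extend $\gamma$ and $\beta$ by zero on the other summands. Each summand of
\[\ker\gamma=\ker(\gamma|_{V_+})\oplus E\oplus V_-\]
has $\mu_{\max}\leq c$, and dually $\mu_{\max}(\ker\beta)\leq-c$. So the triple is semistable. By Lemma \ref{Lemma polystable} and Theorem \ref{THM NAH}, equation \eqref{EQ problem} has a solution. The converse is Corollary \ref{COR necessary}.
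\end{proof}

\section{Loxodromic classes}\label{section Loxodromic}

Now suppose some class is loxodromic. The triples of Section \ref{section Elliptic} have $\gamma\beta=0$, so a different construction is needed. We prescribe $\gamma\beta$ first.

Let $\Lambda\subset D$ be the divisor of loxodromic points, and set $N=N_{-\Theta}^*$ and $N'=N_\Theta$. At an elliptic point, the weights of $N$ and $N'$ are the smallest and the largest nonzero angle of $C_j$ in $[0,1)$; such angles exist because $C_j$ is not the identity. At a loxodromic point both weights are integers. It follows that
\[\cHom(N,N')=K^2(D+\Lambda).\]

Call $p_j$ a \emph{reflection point} if $C_j$ is elliptic with exactly one nonzero angle, counted with multiplicity. Call $q\in H^0(K^2(D+\Lambda))$ \emph{suitable} if it has leading term $-(t_j/4\pi)^2dz^2/z^2$ at each loxodromic point and has a pole at each reflection point.

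\begin{Lemma}\label{Lemma q}
A suitable $q$ exists, except possibly when $s=3$, one point is a reflection point, and the other two are loxodromic with equal parameters $t_j$.
\end{Lemma}
\begin{proof}
The bundle $K^2(D)$ has degree $s-4\geq-1$, so its $H^1$ vanishes and the leading terms along $\Lambda$ can be prescribed. If $s\geq4$, then $K^2(D)$ is globally generated, and adding a general section creates a pole at every elliptic point. If $s=3$ and $q\neq0$ has no pole at $p_3$, then $q$ is a multiple of $dz^2/z^2$ in a coordinate with $p_1=0$ and $p_2=\infty$. This is the excluded case.
\end{proof}

\begin{Proposition}\label{Prop loxodromic}
Suppose $q$ is suitable, $h^\flat(\Theta,\delta)\leq c$ and $h^\flat(-\Theta,-\delta)\leq-c$, where $\delta=(n+1)c$. Then there is a semistable triple of type $(\Theta,\delta)$ with $\gamma\beta=q$.
\end{Proposition}
\begin{proof}
If $n=1$, let $V$ be the line bundle of type $(\Theta,\delta)$. The inequalities say that $\cHom(N,V)$ and $\cHom(V,N')$ have nonnegative degree. Their tensor product is $\cHom(N,N')$, so $q$ factors as $\gamma\beta$. Both kernels are zero, and the triple is stable. Assume now that $n\geq2$.

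We first construct $V$ of type $(\Theta,\delta)$ with a subbundle $\beta:N\to V$ and a quotient $\gamma:V\to N'$ such that $\gamma\beta=q$. Locally this is done as follows.
\begin{itemize}
\item Near a point where $q:N\to N'$ is an isomorphism of parabolic line bundles, take $V=N\oplus W$, $\beta=(1,0)$ and $\gamma=(q,0)$. This covers the loxodromic points, the reflection points, and all but finitely many unmarked points.
\item Near any other point, take $V=N\oplus N'\oplus W$, $\beta=(1,0,0)$ and $\gamma=(q,1,0)$.
\end{itemize}
In both cases $W$ carries the remaining weights. The second model is available at an elliptic point with at least two nonzero angles, since the weights of $N$ and $N'$ are then two members of the multiset $\Theta^j$.

Over the function field $\C(X)$, any two pairs $(\beta,\gamma)$ with contraction $q\neq0$ are isomorphic. So the local models can be inserted in a common generic fiber, and this gives a global $V$ with list $\Theta$. Modifying $\ker\gamma$ at one general point, we arrange $\deg V=\delta$. Then $H=\ker\gamma$ has type $(\Theta^\flat,\delta^\flat)$. Likewise $Q=V/N$ is dual to the kernel of the cosection $\beta$, and $Q^*$ has the type which defines $h^\flat(-\Theta,-\delta)$.

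Next we vary $V$ at one point, in the manner of the uniformization theorem of \cite{DS}. Fix an unmarked point $x$ with $q(x)\neq0$. Near $x$ we have $V=N\oplus H$ and $H\cong Q$. For $g\in\sSL_{n-1}(\C(X))$, acting on the generic fiber of $H$, replace the stalk $H_x$ by $gH_x$. This gives a new triple with the same type and the same $q$. Call its kernel and cokernel $H^g$ and $Q^g$.

Every parabolic bundle with the type of $H$ is isomorphic to some $H^g$. Indeed, vector bundles on $X\setminus\{x\}\cong\C$ are trivial, and $\sSL_{n-1}(\C[z])$ acts transitively on tuples of flags of given dimensions over $D$. So such a bundle is obtained from $H$ by changing the stalk at $x$ without changing the degree. The group $\sSL_{n-1}(\C(X))$ acts transitively on these stalks. The same holds for $Q$. By Proposition \ref{Prop Horn}, there are therefore $g_1$ and $g_2$ with
\[\mu_{\max}(H^{g_1})\leq c\qquad\text{and}\qquad\mu_{\min}(Q^{g_2})\geq c.\]

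Write $g_i$ as a product of elementary matrices, and multiply their off-diagonal entries by a parameter $u_i$. The products $g_1(u_1)g_2(u_2)$ define an algebraic family of triples over $\C^2$, which contains those given by $g_1$ and $g_2$. Each of the two inequalities holds on a nonempty Zariski open subset of $\C^2$. At a point of the intersection, the triple is semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1} (2)]
Necessity is Corollary \ref{COR necessary}. If a suitable $q$ exists, sufficiency follows from Proposition \ref{Prop loxodromic}, Lemma \ref{Lemma polystable} and Theorem \ref{THM NAH}.

It remains to treat the exception in Lemma \ref{Lemma q}. After a cyclic permutation, $t_1=t_2>0$ and $p_3$ is a reflection point, with nonzero angle $\theta$. Fix $A_1\in C_1$. The elements of $C_3$ are the maps
\[A_3=\mathrm{Id}+(e^{2\pi i\theta}-1)\langle\cdot,v\rangle v,\qquad\langle v,v\rangle=1,\]
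and
\[\det(y-A_3A_1)=\det(y-A_1)\Big(1-(e^{2\pi i\theta}-1)\big\langle A_1(y-A_1)^{-1}v,v\big\rangle\Big).\]
Choose an eigenbasis of $A_1$ consisting of $n-1$ orthonormal positive vectors and two null vectors with pairing one. Let $v_1,\dots,v_{n-1},v_+,v_-$ be the coordinates of $v$. The polynomial above is an affine function of $m_i=|v_i|^2$ and $\omega=v_+\bar v_-$. These range over the polyhedron
\[m_i\geq0,\qquad\textstyle\sum m_i+2\operatorname{Re}\omega=1.\]
So the set of characteristic polynomials of the products $A_3A_1$ is closed.

The inequalities do not involve $t_2$. By the case already proven, this set contains the characteristic polynomial of $e^{2\pi i\kappa}C_2^{-1}$ for every positive $t_2\neq t_1$, and hence also for $t_2=t_1$. An element of $\sU(n,1)$ with an eigenvalue off the unit circle is determined up to conjugacy by its characteristic polynomial. This gives a solution of \eqref{EQ problem}.
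\end{proof}

\section{Real hyperbolic space}\label{section Real}

In this section all marked points are elliptic and $c=0$.

\begin{proof}[Proof of Theorem \ref{THM2}]
Suppose there is a solution, and let $(V,\gamma)$ be the orthogonal triple of Theorem \ref{THM NAH} (2). The Harder--Narasimhan filtration is self-dual, so $M=V^>$ is isotropic and $V^\geq=M^\perp$. Let $(\Psi,\delta)$ be the type of $M$, and let $\Theta_0$ be the list of $E=M^\perp/M$. Then $\Theta=\Psi\sqcup\Theta_0\sqcup(-\Psi)$.

If $M\neq0$, then $\mu_{\min}(M)>0$, so $h(-\Psi,-\delta)\leq0$ by Proposition \ref{Prop Horn}. Semistability gives $\gamma|_M\neq0$ and $\mu_{\max}(\ker\gamma|_M)\leq0$. Hence $h^\flat(\Psi,\delta)\leq0$ by Proposition \ref{Prop flat}.

The orthogonal bundle $E$ is semistable of degree zero. Let $I\subset E$ be a maximal isotropic subbundle of degree zero. For a degree zero subbundle $F\subset I^\perp/I$, the intersection $F\cap F^\perp$ is isotropic of degree zero, so it vanishes. Thus $I^\perp/I$ is polystable. Adding the Jordan--H\"older factors of $I$ and their duals gives a polystable orthogonal bundle with list $\Theta_0$. By Theorem \ref{THM NAH} (2), the problem for $\Theta_0$ has a solution in $\sSO(m-2r)$.

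For the converse, we may assume $r>0$. It suffices to find a solution in $\sSO_0(2r,1)$ for the list $\Psi\sqcup(-\Psi)$, and then to take the direct sum with the given solution for $\Theta_0$.

Since $h^\flat(\Psi,\delta)\leq0$, Lemma \ref{Lemma key} gives a pair $(M,\gamma)$ with $\mu_{\min}(M)>0$ and $\mu_{\max}(\ker\gamma)\leq0$. Since $h(-\Psi,-\delta)\leq0$, a general bundle $W$ of type $(\Psi,\delta)$ has $\mu_{\min}(W)\geq0$. So $T=W/W^>$ is semistable of degree zero, and $M\oplus T$ has type $(\Psi,\delta)$.

If $\ker\gamma$ has a nonzero subbundle $F$ of degree zero, replace $M$ by $M/F$ and $T$ by $T\oplus F$. After finitely many steps $\mu_{\max}(\ker\gamma)<0$. Replace $T$ by the sum of its Jordan--H\"older factors, and consider the orthogonal bundle
\[(M\oplus M^*)\oplus(T\oplus T^*),\]
with $\gamma$ extended by zero. On the first summand, the kernel of $\gamma$ is $\ker(\gamma|_M)\oplus M^*$, which has $\mu_{\max}<0$. So the triple is polystable, and Theorem \ref{THM NAH} (2) completes the proof.
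\end{proof}

\section{Low dimensions}\label{section Examples}

Let $s=3$. Consider a list of rank two with real representatives $b_j\leq a_j\leq b_j+1$. Put $A=\sum a_j$ and $B=\sum b_j$, and write $\delta=A+B-m$. The nonzero invariants of $\PP^1$ are $\langle\mathrm{pt},1,1\rangle_0$, its permutations, and $\langle\mathrm{pt},\mathrm{pt},\mathrm{pt}\rangle_1$. With $\{i,j,l\}=\{1,2,3\}$, formula \eqref{EQ Horn function} becomes
\begin{equation}\label{EQ rank two}
h=\begin{cases}
\max\{\delta/2,\ a_i+b_j+b_l-k,\ A-k-1\}&\text{if }m=2k,\\
\max\{\delta/2,\ B-k,\ a_i+a_j+b_l-k-1\}&\text{if }m=2k+1.
\end{cases}
\end{equation}

\subsection{Three elliptic classes in $\sPU(2,1)$}
This is the case treated in \cite{Pau,MZ}. Take $0<b_j\leq a_j<1$ and $c=(A+B-m)/3$. The two inequalities involving $h^\flat$ read
\[P_m:\qquad B+2-m\leq c\leq A+1-m,\]
and they can hold only for $m=2,3,4$.

By \eqref{EQ rank two}, the region $h(\Theta,\delta)\leq c\leq A+1-m$ is empty unless $m=2,3,4$, and it lies in $P_m$ for $m=3,4$. For $m=2$ it is
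\[P':\qquad a_i+b_j+b_l-1\leq c,\qquad A-2\leq c\leq\min\{0,A-1\}.\]
The Horn polytopes of $\sU(2)$ lie in $P_3$, in $P'$, and in the image $-P'$ of $P'$ under $\Theta\mapsto-\Theta$. So the solution set is the union of the five polyhedra $P_2$, $P_3$, $P_4$, $P'$ and $-P'$.

\subsection{Three loxodromic classes}
\begin{proof}[Proof of Corollary \ref{COR loxodromic}]
For three loxodromic classes, $\delta^\flat=\delta-1$. For $n=1$ the inequalities of Theorem \ref{THM1} say $|\delta|\leq1$, and for $n=2$ they say $|\delta|\leq3/2$. Both can be satisfied with $\delta\equiv|\Theta|$.

Let $n=3$, and write $h(\Theta^\flat,\delta-1)=(\delta-1)/2+e(\delta)$. The number $e(\delta)$ is unchanged by dualizing and by tensoring with $\Oo(1)$. So the two inequalities together say
\[e(\delta)\leq\tfrac12-\tfrac14|\delta|.\]
Put $g_j=a_j-b_j\in[0,1]$. By \eqref{EQ rank two}, the values of $2e$ at two consecutive choices of $\delta$ are, in some order,
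\[\max\{0,\ g_i-g_j-g_l,\ \textstyle\sum g_j-2\}\qquad\text{and}\qquad\max\{0,\ 1-\textstyle\sum g_j,\ g_i+g_j-g_l-1\}.\]
Any term on the left plus any term on the right is at most $1$. Thus, if $x\in[0,1)$ represents $|\Theta|$, then
\[e(x)+e(x-1)\leq\tfrac12<\tfrac34=\big(\tfrac12-\tfrac14|x|\big)+\big(\tfrac12-\tfrac14|x-1|\big).\]
Hence the inequality holds for $\delta=x$ or for $\delta=x-1$.

Finally, let $n\geq4$, and let all angles of $C_1$ and $C_2$ be zero. Then $A_1$ and $A_2$ each fix a subspace of codimension two pointwise, so they have a common nonzero fixed vector. In a solution of \eqref{EQ problem}, $\kappa$ is therefore one of the angles $\theta_1,\dots,\theta_{n-1}$ of $C_3$. This forces $(n+1)\theta_i=|\Theta|$ for some $i$, which fails for a general class $C_3$.
\end{proof}

\end{document}
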